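\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\newcommand{\Spinc}{\Spin^c}
\newcommand{\QS}{Q^{\Spinc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kq}{\mathfrak{q}}
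\newcommand{\kr}{\mathfrak{r}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{A short proof that $\Spinc$-quantisation commutes with reduction for proper moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Song proved that quantisation commutes with reduction on $\Spinc$-manifolds with proper moment maps. We give a short proof of their theorem, for arbitrary stabilisers and at singular as well as regular values. It is based on one family of transversally elliptic symbols for a maximal torus. The compact case, due to Paradan and Vergne, is not assumed but proved at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an action by a compact, connected Lie group $K$ on a connected, even-dimensional manifold $M$ with an equivariant $\Spinc$-structure. A connection on the determinant line bundle gives a moment map $\mu\colon M\to\kk^*$. For proper $\mu$, Hochs and Song \cite{HS17} defined an equivariant index of the $\Spinc$-Dirac operator, and expressed its multiplicities as indices on reduced spaces. In this paper, we deduce their formula directly from the basic properties of Atiyah's index of transversally elliptic symbols. To each irreducible representation and each point $\eta$ in the Lie algebra of a maximal torus we attach an integer, which turns out not to depend on $\eta$. At $\eta=0$, it is the multiplicity of the representation. Near the infinitesimal character of the representation, it is a sum of indices on reduced spaces.

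\subsection*{Quantisation and reduction}

Guillemin and Sternberg \cite{GS82} proved that quantisation commutes with reduction for compact K\"ahler manifolds, and conjectured the same for compact symplectic manifolds. Meinrenken \cite{Mei98} and Meinrenken and Sjamaar \cite{MS99} settled the conjecture. Tian and Zhang \cite{TZ98} found an analytic proof, and Paradan \cite{Par01} a $K$-theoretic one. Both of these localise the index to the zeroes of the vector field induced by the moment map.

\subsection*{Generalisations and their proofs}

\subsubsection*{Noncompact symplectic manifolds}

A version for noncompact manifolds was conjectured by Vergne \cite{Ver07}, and established for all proper moment maps by Ma and Zhang \cite{MZ14} and then by Paradan \cite{Par11}. The hard step is the shifting trick, which compares the index on $M$ with the index on the product of $M$ and a coadjoint orbit. A shorter treatment, for vector fields with compact zero sets, is given in \cite{HSV17}.

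\subsubsection*{Compact $\Spinc$-manifolds}

After work on circle actions in \cite{CKT00}, Paradan and Vergne \cite{PV17} found and proved the correct statement for compact $\Spinc$-manifolds. They apply nonabelian localisation \cite{PV19} on the product of $M$ and a coadjoint orbit. A function $d$, together with an inequality for root systems \cite{PV18}, singles out the components that contribute. These contributions are then reduced to torus actions on slices, and computed by a separate argument for singular values.

\subsubsection*{Noncompact $\Spinc$-manifolds}

The proof in \cite{HS17} has three parts. Estimates for deformed Dirac operators give a vanishing theorem. A cobordism argument, in which taming maps are modified to become proper, shows that the index is multiplicative, and so justifies the shifting trick. From there on, the arguments of \cite{PV17} are invoked. We know of no other proof; the later account in \cite{Par17} follows the same route.

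\subsection*{The main result}

Let $\QS_K(M,\mu)$ be the index defined in \cite{HS17}, and $\QS(M_\xi)$ the quantisation of the reduced space $M_\xi=\mu^{-1}(K\cdot\xi)/K$ defined in \cite{PV17}. Both definitions are given in Section \ref{sec setting}. Let $\kk^M$ be the generic infinitesimal stabiliser of the action. The remaining notation is explained at the end of this introduction.

\begin{theorem}[Hochs--Song; Theorem 1.1 in \cite{HS17}] \label{thm intro}
Suppose that $\mu$ is proper. If no centraliser $\kh=\kk_\xi$, with $\xi\in\kk$, satisfies $([\kh,\kh])=([\kk^M,\kk^M])$, then $\QS_K(M,\mu)=0$. If $\kh$ is such a centraliser, then for all $\lambda\in\Lambda_++\rho$, the multiplicity of $\pi_\lambda$ in $\QS_K(M,\mu)$ is
\[
m_\lambda=\sum_\sigma \QS(M_{\lambda-\rho_\sigma}),
\]
summed over the faces $\sigma\in\cF$ with $(\kk_\sigma)=(\kh)$ and $\lambda-\rho_\sigma\in\sigma$. In particular, $m_\lambda=\QS(M_\lambda)$ if $\kk^M$ is Abelian, which is the case if the image of $\mu$ contains a regular value.
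\end{theorem}

\subsection*{Ingredients of the proof}

Fix $\lambda$, and write $\mu=\mu_\kt+\mu_\kq$ according to $\kk=\kt\oplus\kq$, where $\kq=\kt^\perp$. For $\eta\in\kt$, we shift the Dirac symbol by the vector field induced by $\mu_\kt-\eta$, and take its product with Clifford multiplication by $\mu_\kq$. The result is a $T$-equivariant symbol on $M$, supported on
\[
Z(\eta)=\{m\in M;\ \mu(m)-\eta\in\kt_m\}.
\]
Every compact, relatively open subset $C\subset Z(\eta)$ has a local index $q_\eta(C)\in\Z$. By Weyl's character formula, the local indices for $\eta=0$ add up to $m_\lambda$. Counting weights gives an explicit function $d(m,\eta)$ with the following property.

\begin{theorem}[Vanishing] \label{thm vanishing}
If $d(m,\eta)>0$ for all $m\in C$, then $q_\eta(C)=0$.
\end{theorem}

The set $B(\eta)\subset Z(\eta)$ where $d\leq0$ is compact, locally uniformly in $\eta$. Homotopy invariance of the index therefore yields the next result in a few lines.

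\begin{theorem}[Independence of the parameter] \label{thm constant}
For every $\eta\in\kt$, we have $m_\lambda=q_\eta(B(\eta))$.
\end{theorem}

Finally, $B(\lambda)$ is the union of the fibres of $\mu$ over the points $\lambda-\rho_\sigma$ in Theorem \ref{thm intro}. Moving $\eta$ slightly further turns these fibres into smooth ones, where the local index is computed by Bott periodicity.

Thus a single perturbation lemma, Lemma \ref{lem perturb}, takes the place of both the multiplicativity theorem of \cite{HS17} (which we neither use nor reprove) and the treatment of singular values in \cite{PV17}. No operator estimates are needed, and the moment map is never modified. Since we pass to the torus before localising, we do not need nonabelian localisation either. The index theory we quote is listed in Theorem \ref{thm Atiyah}, and does not involve moment maps. We also quote Braverman's index theorem, but only to express the definition of $\QS_K(M,\mu)$ in terms of symbols.

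Several ideas come from earlier work. Shifted symbols go back to Atiyah \cite{Ati74}, and were applied to quantisation by Vergne and by Paradan; our passage to the torus is a variant of the induction formulas in \cite{Par01}. Loizides and Song \cite{LS20} combine the Bott element of $\kk/\kt$ with a deformation by the torus moment map, for Hamiltonian loop group spaces. Torus localisation with an auxiliary point in $\kt$ is used for compact symplectic manifolds by Szenes and Vergne \cite{SV17}, following Paradan. For $\eta=\lambda$, the function $d$ is the one in \cite{PV17}, and Lemma \ref{lem roots} and Proposition \ref{prop B} are due to Paradan and Vergne; we include their short proofs. Our contribution is to let $d$ depend on $\eta$, and to follow the set $B(\eta)$ from $\eta=0$ to a generic point near $\lambda$.

\subsection*{Notation and conventions}

We identify $\kk^*$ with $\kk$ by an invariant inner product. Round brackets around a subalgebra denote its conjugacy class. Fix a maximal torus $T<K$ and a system $R^+$ of positive roots, with half sum $\rho$. Weights are viewed as elements $\nu\in\kt$, where $X\in\kt$ acts on $\C_\nu$ by $i(\nu,X)$. The set of dominant integral weights is $\Lambda_+$, and $\pi_\lambda$ is the irreducible representation with highest weight $\lambda-\rho\in\Lambda_+$.

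For $\xi\in\kt$, let $R_\xi^+$ be the set of positive roots orthogonal to $\xi$, and $\rho_\xi$ their half sum. Let $\cF$ be the set of open faces of the closed positive Weyl chamber $\kt_+$. For $\xi\in\sigma\in\cF$, we write $\kk_\sigma=\kk_\xi$ and $\rho_\sigma=\rho_\xi$.

An element $X\in\kk$ induces the vector field $X^M_m=\frac{d}{dt}\big|_{t=0}\exp(-tX)m$, with zero set $M^X$. A map $\varphi\colon M\to\kk$ induces the vector field $v^\varphi_m=\varphi(m)^M_m$. The infinitesimal stabilisers of $m$ in $\kk$ and $\kt$ are $\kk_m$ and $\kt_m$.

For a compact group $G$, the group of possibly infinite integer combinations of irreducible representations is $\hat R(G)$. The multiplicity of the trivial representation in $V\in\hat R(G)$ is denoted by $V^G$.

\section{A topological index} \label{sec index}

This section collects the facts about transversally elliptic symbols that we take from the literature. Here $G$ is $K$ or $T$, and $W$ is a $G$-manifold. We identify $T^*W$ with $TW$ by an invariant metric, and write $T_GW$ for the set of tangent vectors orthogonal to orbits.

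\subsection{Symbols}

By a \emph{symbol} we mean an odd, skew-adjoint, equivariant endomorphism $a$ of the pullback to $TW$ of a $\Z_2$-graded Hermitian $G$-vector bundle on $W$. Its \emph{support} is the set of $u\in T_GW$ for which $a(u)$ is not invertible. A support contained in the zero section is viewed as a subset of $W$. If the support is compact, then $a$ defines a class in $K_G(T_GW)$, to which Atiyah \cite{Ati74} assigns
\[
\ind_G(a)\in\hat R(G).
\]

The product of two symbols is $a\odot b=a\otimes1+1\otimes b$, acting on the graded tensor product. It is invertible wherever one of the factors is. For a Hermitian vector space $V$ and $v\in V$, we write $c(v)$ for the Clifford action on the spinor module $\ext V$, graded by parity. The same letter is used for all other Clifford actions. The complex conjugate of $V$ is $\overline V$.

\subsection{Properties of the index}

\begin{theorem} \label{thm Atiyah}
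The index of symbols with compact support has the following properties.
\begin{enumerate}[(a)]
\item \emph{Excision and homotopy.} It is unchanged by restriction to an invariant open subset of $W$ over which the support lies. It is additive for disjoint unions and direct sums. It is constant on continuous paths of symbols whose supports lie in a fixed compact set.

\item \emph{Products.} Let $b$ be a symbol on a second $G$-manifold $W'$, invertible on all of $TW'$ outside a compact subset of the zero section. Then for the diagonal action on $W\times W'$,
\[
\ind_G(a\odot b)=\ind_G(a)\otimes\ind_G(b).
\]
If $W'=V$ is a real representation, then the \emph{Bott symbol}, given on $\ext V_\C$ by $c(x+ix')$ at $x'\in T_xV$, has index $1$.

\item \emph{Induction.} Let $a$ be a $K$-equivariant symbol on $W\times K/T\cong K\times_TW$. Over $W\times\{eT\}$, the projection to $TW$ identifies $T_K(W\times K/T)$ with $T_TW$. The resulting class $a'\in K_T(T_TW)$ satisfies $\ind_K(a)^K=\ind_T(a')^T$.

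\item \emph{Trivial actions.} If $\beta\in\kt$ acts trivially on $W$, and invertibly on every fibre of the bundle on which $a$ acts, then $\ind_T(a)^T=0$.

\item \emph{Vector bundles.} Suppose that $\beta\in\kt$ acts trivially on $W$. Let $N\to W$ be a Hermitian $T$-vector bundle on whose fibres $-i\beta$ is positive definite. Use an invariant Hermitian connection to split vectors in $TN$ into horizontal and vertical parts $u_W$ and $u_N$. Then for a symbol $b$ on $W$, and with $c$ acting on $\ext\overline N$,
\[
\ind_T\bigl(b(u_W)\odot c(u_N-\beta^N)\bigr)=\sum_{k\geq0}\ind_T\bigl(b\otimes1_{\Sym^kN}\bigr).
\]
\end{enumerate}
\end{theorem}

For (a)--(c), see Theorems 3.7, 3.5 and 4.1 in \cite{Ati74}, and \cite{AS68} for the Bott symbol. Part (d) holds because the bundle has no invariant sections; see Section 4.1 of \cite{PV19}. If $W$ is a point, then (e) is computed in Lectures 6 and 8 of \cite{Ati74}. The general case follows by applying Theorems 3.1 and 3.5 in \cite{Ati74} to a frame bundle of $N$. This is carried out in Section 5 of \cite{Par01} and, for arbitrary $b$, in \cite{Par12}; see also \cite{PV19}.

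\begin{remark}
Our sign convention is that $d/dx$ has symbol $ix'$. So the Bott symbol on the real line corresponds to $d/dx+x$. If $\beta$ acts on $N=\C$ by $i$, then $ic(u-\beta^N)$ corresponds to $2\,\partial/\partial z+\bar z$. This operator has no $L^2$-cokernel. Its $L^2$-kernel is spanned by the functions $\bar z^ke^{-|z|^2/2}$, of weights $k\geq0$, in agreement with (e).
\end{remark}

A \emph{piece} of a closed invariant set $Z\subset W$ is a compact, relatively open subset $C\subset Z$. It is invariant because $G$ is connected. An \emph{isolating neighbourhood} of $C$ is an invariant, relatively compact open set $U\supset C$ with $\overline U\cap Z=C$. If $Z$ is the support of a symbol $a$, we set
\[
\ind_G(a,C):=\ind_G(a|_U).
\]
By (a), this does not depend on $U$, and is additive in $C$.

\section{$\Spinc$-quantisation and proper moment maps} \label{sec setting}

We now define the two sides of the multiplicity formula. From here on, $M$ is connected and even-dimensional, with a $K$-equivariant graded spinor bundle $\cS$ and determinant line bundle $L$.

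\subsection{Moment maps}

An invariant Hermitian connection $\nabla^L$ on $L$ determines an equivariant map $\mu\colon M\to\kk$ by
\[
2i(\mu,X)=\mathcal L^L_X-\nabla^L_{X^M},\qquad X\in\kk,
\]
where $\mathcal L^L_X$ is the Lie derivative. \emph{We assume throughout that $\mu$ is proper.} If $X\in\kk_m$, then $X$ acts on $L_m$ by $2i(\mu(m),X)$. Also, the derivative of $(\mu,X)$ is a multiple of the contraction of the curvature with $X^M$, so
\begin{equation} \label{eq dmu}
T_m\mu(T_mM)\perp\kk_m.
\end{equation}
For $\eta\in\kt$, consider the closed, $T$-invariant set
\[
Z(\eta):=\{m\in M;\ \mu(m)-\eta\in\kt_m\}\subset\mu^{-1}(\kt).
\]
The following lemma is a standard one; compare \cite{Kir84}.

\begin{lemma} \label{lem loc const}
\begin{enumerate}[(i)]
\item For all $m$ near a given point $m_0\in M$, we have $\mu(m)-\mu(m_0)\perp\kt_m$.
\item The map $\mu$ is locally constant on $Z(\eta)$.
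\end{enumerate}
\end{lemma}

\begin{proof}
Work in a tubular neighbourhood $T\times_{T_{m_0}}V$ of $T\cdot m_0$. Only finitely many algebras $\kt_m$ occur there, all contained in $\kt_{m_0}$. An element $X\in\kt_m$ fixes the connected set $T\times_{T_{m_0}}V^X$, which contains $m$ and $m_0$. The torus generated by $X$ acts on $L$ with constant weight over this set, which proves (i).

If $m,m_0\in Z(\eta)$, then (i) says that $\mu(m)-\eta$ is the orthogonal projection of $\mu(m_0)-\eta$ onto $\kt_m$. So the continuous map $\mu|_{Z(\eta)}$ takes finitely many values near $m_0$.
\end{proof}

\subsection{The index for proper moment maps}

The $K$-equivariant symbol $c(u-v^\mu)$ on $\cS$ is supported on the zero set $Z_\mu=K\cdot Z(0)$ of $v^\mu$. By Lemma \ref{lem loc const} and properness, $\mu(Z(0))$ has finitely many points in every ball. Hence $Z_\mu$ is the disjoint union of the pieces
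\[
C_\alpha:=Z_\mu\cap\mu^{-1}(K\cdot\alpha),\qquad \alpha\in\mu(Z(0))\cap\kt_+.
\]

\begin{definition} \label{def quant}
The \emph{$\Spinc$-quantisation} of $(M,\mu)$ is
\[
\QS_K(M,\mu):=\sum_\alpha\ind_K\bigl(c(u-v^\mu),C_\alpha\bigr)\quad\in\hat R(K).
\]
\end{definition}

We will see in Corollary \ref{cor zero} that every irreducible representation occurs in only finitely many terms. In \cite{HS17}, the term for $\alpha$ is Braverman's $L^2$-index of the Dirac operator deformed by $-ic(v^\mu)$, on a neighbourhood of $C_\alpha$. Theorem 5.5 in \cite{Bra02} states that this $L^2$-index equals Atiyah's index of $c(u-v^\mu)$ on that neighbourhood. So Definition \ref{def quant} agrees with the definition in \cite{HS17}.

\subsection{Slices}

For $\xi\in\kt$, choose an open ball around $\xi$ in $\kk_\xi$, so small that $\ad(\zeta)$ is invertible on $\kk_\xi^\perp$ for all $\zeta$ in this ball. Let $Y(\xi)$ be its inverse image under $\mu$. For $y\in Y(\xi)$, we have $\kk_y\subset\kk_{\mu(y)}\subset\kk_\xi$. By equivariance, $X\mapsto T_y\mu(X^M_y)$ is an automorphism of $\kk_\xi^\perp$. Hence $Y(\xi)$ is a $K_\xi$-invariant submanifold, and
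\begin{equation} \label{eq slice}
T_yM\cong T_yY(\xi)\oplus\kk_\xi^\perp,
\end{equation}
where the second summand is tangent to the $K$-orbit. Set
\[
\cF(M):=\bigl\{\sigma\in\cF;\ ([\kk_\sigma,\kk_\sigma])=([\kk^M,\kk^M])\bigr\}.
\]

\begin{lemma} \label{lem slice}
Let $\xi\in\sigma\in\cF$, and let $Y$ be a connected component of $Y(\xi)$. Then $[\kk_\sigma,\kk_\sigma]$ acts trivially on $Y$ if and only if $\sigma\in\cF(M)$.
\end{lemma}

\begin{proof}
By \eqref{eq slice}, the action map $K\times Y\to M$ is open. So the points $y$ with $(\kk_y)=(\kk^M)$ are dense in $Y$. For these points, $[\kk_y,\kk_y]\subset[\kk_\sigma,\kk_\sigma]$, with equality if and only if $\sigma\in\cF(M)$. Since $[\kk_\sigma,\kk_\sigma]$ is semisimple, equality is also equivalent to $[\kk_\sigma,\kk_\sigma]\subset\kk_y$.
\end{proof}

\subsection{Reduced spaces} \label{sec reduced}

For the rest of the paper, fix $\lambda\in\Lambda_++\rho$. We give $\kq:=\kt^\perp\subset\kk$ the $T$-invariant complex structure $J$ for which its weights are the \emph{negative} roots.

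Suppose that $\sigma\in\cF(M)$ and $\xi:=\lambda-\rho_\sigma\in\sigma$. We spell out the definition of $\QS(M_\xi)$ from Section 5 of \cite{PV17}, which is the one used in \cite{HS17}. Write
\[
\kq=\kr\oplus\kq_\sigma,\qquad \kr:=\kk_\sigma^\perp,\qquad \kq_\sigma:=\kq\cap\kk_\sigma.
\]
Let $Y$ be one of the finitely many components of $Y(\xi)$ that meet the compact set $\mu^{-1}(\xi)$. Let $\kt_Y\subset\kt$ be the subalgebra that acts trivially on $Y$, and $\ka$ its orthogonal complement in $\kt$. By Lemma \ref{lem slice}, we have $\rho_\sigma\in\kt_Y$, and $\mu(y)$ is central in $\kk_\sigma$ for all $y\in Y$. So $\mu(y)\in\kt$ and $\kk_{\mu(y)}=\kk_\sigma$. By \eqref{eq dmu}, $\mu(Y)\subset\xi+\ka$.

Choose a small $\varepsilon\in\ka$ such that $\xi+\varepsilon$ is a regular value of $\mu\colon Y\to\xi+\ka$. Then
\[
P:=Y\cap\mu^{-1}(\xi+\varepsilon)
\]
is a compact, possibly empty, manifold. By \eqref{eq dmu}, we have $\kt_p=\kt_Y$ for all $p\in P$. So $P/T$ is an orbifold, and $H:=T_TP$ is the pullback of its tangent bundle. By \eqref{eq slice},
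\begin{equation} \label{eq TM P}
TM|_P\cong H\oplus\ka_\C\oplus\overline\kr.
\end{equation}
Here $x+iz\in\ka_\C$ stands for the sum of $z^M$ and the normal vector to $P$ in $Y$ that is mapped to $x$ by $T\mu$. Taking a metric for which \eqref{eq TM P} is an isometry, we define a graded spinor bundle $\cS_P$ for $H$ by
\begin{equation} \label{eq S P}
\cS|_P=\cS_P\otimes\ext\ka_\C\otimes\ext\overline\kr\otimes\C_{\lambda-\rho}.
\end{equation}
An element $X\in\kt_Y$ acts trivially on $H$, hence on $\cS_P$ by a scalar. Comparing determinant line bundles shows that this scalar is
\[
i\bigl(\xi+\varepsilon-(\rho-\rho_\sigma)-(\lambda-\rho),X\bigr)=i(\varepsilon,X)=0.
\]
So $\cS_P$ descends to $P/T$. The Dirac operator on this orbifold acts on the $T$-invariant sections of $\cS_P$, and its index is
\begin{equation} \label{eq Q P}
\QS(P/T):=\ind_T\bigl(c(u_H)\bigr)^T,
\end{equation}
where $u_H$ is the component of $u\in TP$ in $H$.

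\begin{definition} \label{def reduced}
The integer $\QS(M_\xi)$ is the sum of the numbers $\QS(P/T)$ over all components $Y$ as above.
\end{definition}

Independence of the small elements $\varepsilon$ will follow from Proposition \ref{prop local}.

\subsection{Quantisation commutes with reduction: the main result}

We will prove Theorem \ref{thm intro} in the following form.

\begin{theorem} \label{thm main}
The multiplicity of $\pi_\lambda$ in $\QS_K(M,\mu)$ is
\[
m_\lambda=\sum_{\substack{\sigma\in\cF(M)\\ \lambda-\rho_\sigma\in\sigma}}\QS(M_{\lambda-\rho_\sigma}).
\]
\end{theorem}

Let us check that this implies Theorem \ref{thm intro}. If there is no algebra $\kh$ as in that theorem, then $\cF(M)$ is empty. Otherwise, $\cF(M)$ consists of the faces with $(\kk_\sigma)=(\kh)$. Indeed, as noted in \cite{PV18}, a centraliser with commutator algebra $\ks$ is the sum of $\ks$ and a Cartan subalgebra of the normaliser of $\ks$, so any two such centralisers are conjugate. If $\kk^M$ is Abelian, then $\cF(M)$ contains only the open chamber, for which $\rho_\sigma=0$. And if $\mu$ is a submersion at some point, then $\kk^M=0$ by \eqref{eq dmu}.

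\section{Vanishing multiplicities} \label{sec vanishing}

In this section, we express $m_\lambda$ in terms of local indices for the torus $T$, and prove that most of these vanish.

\subsection{Passing to the maximal torus}

Consider the graded representation
\[
E:=\ext\kq\otimes\C_{\rho-\lambda}
\]
of $T$. Its weights are $-\lambda+\frac12\sum_{\alpha\in R^+}\pm\alpha$. By Weyl's character formula, $(\pi_\nu\otimes E)^T$ equals $1$ if $\nu=\lambda$, and $0$ for all other $\nu\in\Lambda_++\rho$.

For $\eta\in\kt$, we define a $T$-equivariant symbol on $\cS\otimes E\to M$ by
\begin{equation} \label{eq a eta}
a_\eta(u):=c\bigl(u-v^{\mu_\kt-\eta}\bigr)\odot c(\mu_\kq).
\end{equation}
Since $v^{\mu_\kt-\eta}$ is tangent to $T$-orbits, the support of $a_\eta$ is $Z(\eta)$. For a piece $C$ of $Z(\eta)$, set
\[
q_\eta(C):=\ind_T(a_\eta,C)^T\quad\in\Z.
\]
This number may be computed with any $T$-invariant metric. Indeed, a path of metrics, with the Clifford action carried along by the canonical isometries between them, gives a homotopy of symbols on $T^*M$ with constant support.

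\begin{lemma} \label{lem torus}
For every piece $C$ of $Z_\mu$, the multiplicity of $\pi_\lambda$ in $\ind_K(c(u-v^\mu),C)$ equals $q_0(C\cap\mu^{-1}(\kt))$.
\end{lemma}

\begin{proof}
Let $U$ be a $K$-invariant isolating neighbourhood of $C$. Since $T(K/T)=K\times_T\kq$, the Clifford action defines an elliptic symbol $c(\zeta)$ on $K\times_TE\to K/T$. Its index is the representation induced from $E$ (see \cite{Bot65}), which is $\pi_\lambda^*$ by Frobenius reciprocity. By Theorem \ref{thm Atiyah}(b), the multiplicity we want is the invariant part of the index of $c(u-v^\mu)\odot c(\zeta)$ on $U\times K/T$.

For $u\in T_TU$, define $\psi(u)\in\kq$ by $(\psi(u),X)=(u,X^M)$ for all $X\in\kk$. A vector $(u,\zeta)$ at $(m,eT)$ is orthogonal to the $K$-orbit precisely if $u\in T_TU$ and $\zeta=\psi(u)$. So by Theorem \ref{thm Atiyah}(c), the multiplicity is $\ind_T(b_0)^T$, where
\[
b_s(u):=c(u-v^\mu)\odot c\bigl((1-s)\psi(u)+s\mu_\kq\bigr),\qquad s\in[0,1].
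\]
On the support of $b_s$, we have $u=v^\mu$, and a convex combination of $\psi(u)$ and $\mu_\kq$ is zero. Hence
\[
0\geq(\psi(u),\mu_\kq)=(\psi(u),\mu)=(u,v^\mu)=\|v^\mu\|^2.
\]
So all supports lie in $C$, and $b_0$ and $b_1$ have the same index. Finally, $v^\mu=v^{\mu_\kt}$ wherever $\mu_\kq=0$, so the linear path from $b_1$ to $a_0|_U$ has constant support.
\end{proof}

\subsection{The function $d$}

If $\beta\in\kt$ acts skew-symmetrically on a Euclidean space $V$, with nonzero eigenvalues $\pm i\ell_j$ (where $\ell_j>0$, counted with multiplicity), we write
\[
\tau_V(\beta):=\frac12\sum_j\ell_j.
\]
For example, $\tau_\kk(\beta)=\frac12\sum_{\alpha\in R^+}|(\alpha,\beta)|$. This equals $(w\rho,\beta)$ for some element $w$ of the Weyl group, so it is at most $\|\rho\|\|\beta\|$.

On the closed set $\cZ:=\{(m,\eta)\in M\times\kt;\ m\in Z(\eta)\}$, define
\begin{equation} \label{eq d}
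d(m,\eta):=(\mu(m)-\lambda,\beta)+\tau_{T_mM}(\beta)-\tau_\kk(\beta),\qquad \beta:=\mu(m)-\eta,
\end{equation}
and set
\[
B(\eta):=\{m\in Z(\eta);\ d(m,\eta)\leq0\}.
\]

\begin{lemma} \label{lem d}
The function $d$ is continuous on $\cZ$, and locally constant on each set $Z(\eta)$. All $m\in B(\eta)$ satisfy
\begin{equation} \label{eq bound}
\|\mu(m)-\eta\|\leq\|\eta-\lambda\|+\|\rho\|.
\end{equation}
In particular, $B(\eta)$ is a piece of $Z(\eta)$.
\end{lemma}

\begin{proof}
Up to a sign, $\beta\in\kt_m$ acts on $T_mM$ by the covariant derivative of $\beta^M$ at $m$, which is continuous in $(m,\beta)$. For fixed $\beta$, its eigenvalues are locally constant on $M^\beta$. Together with Lemma \ref{lem loc const}(ii), this gives the first statement. The bound follows from
\[
d(m,\eta)\geq(\beta+\eta-\lambda,\beta)-\|\rho\|\|\beta\|\geq\|\beta\|\bigl(\|\beta\|-\|\eta-\lambda\|-\|\rho\|\bigr).
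\]
So $B(\eta)$ is open and closed in $Z(\eta)$, and compact because $\mu$ is proper.
\end{proof}

\subsection{Proof of Theorem \ref{thm vanishing}}

Let $C$ be a piece of $Z(\eta)$ on which $d>0$. By Lemma \ref{lem loc const} and additivity, we may assume that $\varphi:=\mu_\kt-\eta$ has a constant value $\beta$ on $C$, and that $C$ lies in one connected component of $M^\beta$. Let $F$ be the intersection of this component with an isolating neighbourhood of $C$.

Let $N\to F$ be the normal bundle, with the complex structure for which $\beta$ has eigenvalues $i\ell_j$ with $\ell_j>0$. Then $\cS|_F=\cS_F\otimes\ext\overline N$, for a graded spinor bundle $\cS_F$ on $F$. Near $C$, we identify $M$ with $N$, use the metric defined by an invariant Hermitian connection on $N$, and identify $\cS$ with the pullback of $\cS|_F$. The symbol
\[
b(u_F):=c(u_F-v^\varphi)\odot c(\mu_\kq)
\]
on $\cS_F\otimes E\to F$ has support $C$. We claim that near $C$, the symbol $a_\eta$ is homotopic, with constant support, to
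\begin{equation} \label{eq model}
b(u_F)\odot c(u_N-\beta^N)=c(u-w)\odot c(f).
\end{equation}
Here $w$ is the sum of $\beta^N$ and the horizontal lift of $v^\varphi|_F$, and $f$ is the pullback of $\mu_\kq|_F$.

For $X\in\kt$ and $n\in N_x$, the vertical part of $X^N_n$ is $A_x(X)n$, where $A_x(X)\in\End(N_x)$ is continuous in $(x,X)$. The vector field $\beta^N$ is vertical, and $A_x(\beta)$ is invertible. So on a small neighbourhood of $C$, where $\varphi$ is close to $\beta$, we have for $n\neq0$,
\[
(v^\varphi_n,\beta^N_n)=\bigl(A_x(\varphi(n))n,A_x(\beta)n\bigr)>0,\qquad (w_n,\beta^N_n)=\|\beta^N_n\|^2>0.
\]
Hence a convex combination of $v^\varphi$ and $w$ can only be orthogonal to $T$-orbits at points of $F$. At such points, $(v^\varphi,\mu_\kq)=(w,f)$. So the linear path between these two pairs gives the desired homotopy.

Applying Theorem \ref{thm Atiyah}(e) to \eqref{eq model}, we obtain
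\[
q_\eta(C)=\sum_{k\geq0}\ind_T\bigl(b\otimes1_{\Sym^kN}\bigr)^T.
\]
Let $m\in C$. The eigenvalues of $-i\beta$ on $\cS_m$ are $(\mu(m),\beta)+\frac12\sum_j\pm\ell_j$. It acts on $\cS_F$ by the largest of these, which is $(\mu(m),\beta)+\tau_{T_mM}(\beta)$. Its eigenvalues on $E$ are at least $-(\lambda,\beta)-\tau_\kk(\beta)$, and those on $\Sym^kN$ are nonnegative. So its eigenvalues on $\cS_F\otimes E\otimes\Sym^kN$ are at least $d(m,\eta)>0$. Every term in the sum is therefore zero, by Theorem \ref{thm Atiyah}(d). \hfill$\square$

\begin{corollary} \label{cor zero}
The representation $\pi_\lambda$ only occurs in the finitely many terms in Definition \ref{def quant} with $\|\alpha\|\leq\|\lambda\|+\|\rho\|$, and $m_\lambda=q_0(B(0))$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem torus} and Theorem \ref{thm vanishing}, its multiplicity in the term for $\alpha$ is $q_0(C_\alpha\cap B(0))$. Now use \eqref{eq bound} with $\eta=0$, and sum over $\alpha$.
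\end{proof}

\section{Moving the parameter} \label{sec moving}

As $\eta$ varies, points of $Z(\eta)$ may cross the boundary of any given compact set, so homotopy invariance does not apply to the family $a_\eta$ as a whole. But it applies to small changes of $\eta$, and that is enough.

\subsection{Small perturbations}

\begin{lemma} \label{lem perturb}
Let $C$ be a piece of $Z(\eta_0)$, with isolating neighbourhood $U$. For all $\eta$ close to $\eta_0$, the set $B(\eta)\cap U$ is a piece of $Z(\eta)$, and
\[
q_{\eta_0}(C)=q_\eta(B(\eta)\cap U).
\]
\end{lemma}

\begin{proof}
Since $\cZ$ is closed and $\partial U$ is compact, there is a closed ball around $\eta_0$ such that $Z(\eta)\cap\partial U=\emptyset$ for all $\eta$ in this ball. The union of the sets $Z(\eta)\cap U$ over these $\eta$ is then a compact subset of $U$. By homotopy invariance, $q_{\eta_0}(C)=q_\eta(Z(\eta)\cap U)$. The set $Z(\eta)\cap U$ is the disjoint union of the piece $B(\eta)\cap U$ and a piece on which $d>0$. The latter contributes nothing, by Theorem \ref{thm vanishing}.
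\end{proof}

\subsection{Proof of Theorem \ref{thm constant}}

Let $\eta_0\in\kt$, and let $U$ be an isolating neighbourhood of $B(\eta_0)$. Then $B(\eta)\subset U$ for all $\eta$ close to $\eta_0$. For otherwise, there would be $\eta_j\to\eta_0$ and $m_j\in B(\eta_j)\setminus U$. By \eqref{eq bound} and properness of $\mu$, a subsequence of $(m_j)$ would converge. By continuity of $d$, its limit would lie in the empty set $B(\eta_0)\setminus U$.

Lemma \ref{lem perturb} now shows that $q_\eta(B(\eta))$ is a locally constant function of $\eta\in\kt$. So it is constant, and equal to $m_\lambda$ by Corollary \ref{cor zero}. \hfill$\square$

\section{Quantisation commutes with reduction} \label{sec QR}

It remains to determine the set $B(\lambda)$, and to compute its local index.

\subsection{Two properties of $d$}

\begin{lemma} \label{lem d slice}
Let $\eta\in\kt_+$ and $m\in Z(\eta)$. Write $\xi=\mu(m)$ and $\beta=\xi-\eta$. Then
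\[
d(m,\eta)=(\xi-\lambda+\rho_\xi,\beta)+\tau_{T_mY(\xi)}(\beta).
\]
The last term is zero if and only if $\beta$ acts trivially on the component of $Y(\xi)$ containing $m$.
\end{lemma}

\begin{proof}
By \eqref{eq slice}, we have $\tau_{T_mM}(\beta)-\tau_\kk(\beta)=\tau_{T_mY(\xi)}(\beta)-\tau_{\kk_\xi}(\beta)$. For $\alpha\in R^+_\xi$, we have $(\alpha,\beta)=-(\alpha,\eta)\leq0$, so $\tau_{\kk_\xi}(\beta)=-(\rho_\xi,\beta)$. The last statement holds because a Killing field on a connected manifold is zero if its value and derivative vanish at one point.
\end{proof}

For $\eta=\lambda$, the first term is controlled by the following form of the `magical inequality' of \cite{PV18}.

\begin{lemma} \label{lem roots}
Let $\xi\in\kt$, and set $\delta:=\lambda-\rho_\xi-\xi$. Then $(\delta,\lambda-\xi)\geq\|\delta\|^2$. If $\delta=0$, then $\xi\in\kt_+$.
\end{lemma}

\begin{proof}
We have $(\lambda,\gamma^\vee)\geq(\rho,\gamma^\vee)\geq1$ for the coroot $\gamma^\vee$ of every $\gamma\in R^+$, and the second inequality is strict unless $\gamma$ is simple in $R^+$. Let $\Delta$ be the set of simple roots of $R^+_\xi$. For $\gamma\in\Delta$,
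\[
(\delta,\gamma^\vee)=(\lambda,\gamma^\vee)-1\geq0.
\]
Since $\rho_\xi$ is a nonnegative combination of $\Delta$, we get $(\delta,\lambda-\xi)=\|\delta\|^2+(\delta,\rho_\xi)\geq\|\delta\|^2$.

If $\delta=0$, then $(\lambda,\gamma^\vee)=1$ for all $\gamma\in\Delta$. So $\Delta$ consists of simple roots of $R^+$, and these are orthogonal to $\xi$. Any other simple root $\alpha$ of $R^+$ has nonpositive inner products with the roots in $\Delta$, hence with $\rho_\xi$. So $(\xi,\alpha)\geq(\lambda,\alpha)>0$.
\end{proof}

\subsection{Localising multiplicities}

\begin{proposition} \label{prop B}
The set $B(\lambda)$ is the disjoint union of the fibres $\mu^{-1}(\lambda-\rho_\sigma)$, over the faces $\sigma\in\cF(M)$ with $\lambda-\rho_\sigma\in\sigma$.
\end{proposition}

\begin{proof}
Let $m\in B(\lambda)$ and $\xi=\mu(m)$, and let $Y$ be the component of $Y(\xi)$ containing $m$. By Lemmas \ref{lem d slice} and \ref{lem roots},
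\[
0\geq d(m,\lambda)\geq\|\lambda-\rho_\xi-\xi\|^2+\tau_{T_mY}(\xi-\lambda).
\]
So both terms on the right are zero. By the same lemmas, $\xi$ lies in a face $\sigma\in\cF$, it equals $\lambda-\rho_\sigma$, and $\rho_\sigma$ acts trivially on $Y$. The elements of $\kk_\sigma$ that act trivially on $Y$ form an ideal. This ideal contains $[\rho_\sigma,\kk_\sigma]=\kq\cap\kk_\sigma$, which generates $[\kk_\sigma,\kk_\sigma]$. So $\sigma\in\cF(M)$ by Lemma \ref{lem slice}.

Conversely, suppose that $\mu(m)=\xi=\lambda-\rho_\sigma\in\sigma\in\cF(M)$. Then $\xi-\lambda=-\rho_\sigma$ acts trivially on $Y(\xi)$ by Lemma \ref{lem slice}. So $m\in Z(\lambda)$, and $d(m,\lambda)=0$ by Lemma \ref{lem d slice}.
\end{proof}

\subsection{The local contributions}

Let $\sigma$, $\xi=\lambda-\rho_\sigma$, $Y$, $\varepsilon\in\ka$ and $P$ be as in Subsection \ref{sec reduced}. By Proposition \ref{prop B}, the set $C_Y:=Y\cap\mu^{-1}(\xi)$ is a piece of $Z(\lambda)$.

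\begin{proposition} \label{prop local}
If $\varepsilon$ is small enough, then $q_\lambda(C_Y)=\QS(P/T)$.
\end{proposition}

\begin{proof}
Set $\eta:=\lambda+\varepsilon$, which is dominant for small $\varepsilon$. We first show that
\begin{equation} \label{eq to P}
q_\lambda(C_Y)=q_\eta(P).
\end{equation}
Choose an isolating neighbourhood $U$ of $C_Y$ so small that $U\cap\mu^{-1}(\kt)\subset Y$, and $\mu(m)-\xi\perp\kt_m$ for all $m\in U$. This is possible because $Y$ is open in $\mu^{-1}(\kk_\sigma)$, and by Lemma \ref{lem loc const}(i). By properness, $P\subset U$ for small $\varepsilon$.

Let $m\in Z(\eta)\cap U$. Then $m\in Y$, so $\rho_{\mu(m)}=\rho_\sigma$. Since $\beta=\mu(m)-\eta$ lies in $\kt_m$, Lemma \ref{lem d slice} gives
\[
d(m,\eta)=(\mu(m)-\xi,\beta)+\tau_{T_mY}(\beta)=\tau_{T_mY}(\beta).
\]
So $B(\eta)\cap U$ consists of the points $m\in Y\cap U$ for which $\mu(m)-\eta\in\kt_Y$. On $Y$, we have
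\begin{equation} \label{eq mu eta}
\mu-\eta=(\mu-\xi-\varepsilon)-\rho_\sigma,\qquad \mu-\xi-\varepsilon\in\ka,\quad\rho_\sigma\in\kt_Y.
\end{equation}
Hence $B(\eta)\cap U=P$, and \eqref{eq to P} follows from Lemma \ref{lem perturb}.

Next, we compute $a_\eta$ near $P$. As $\xi+\varepsilon$ is a regular value, we can identify $Y$ near $P$ with $P\times\ka$, in a $T$-equivariant way and such that $\mu(p,x)=\xi+\varepsilon+x$. By \eqref{eq slice}, the map $(p,x,r)\mapsto\exp(r)\cdot(p,x)$ then identifies $P\times\ka\times\kr$ with $M$ near $P$. We use the product metric corresponding to \eqref{eq TM P}, and identify $\cS$ with the pullback of \eqref{eq S P}. Thus
\[
\cS\otimes E=\cS_P\otimes\ext\ka_\C\otimes\ext(\overline\kr\oplus\kr)\otimes\ext\kq_\sigma.
\]

In these coordinates, $\mu=\Ad(\exp r)(\xi+\varepsilon+x)$. If $r_\alpha$ is the component of $r$ of weight $-\alpha$, it follows that
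\[
(\mu_\kq,Jr)=\sum_{\alpha\in R^+\setminus R^+_\xi}(\alpha,\xi+\varepsilon+x)\|r_\alpha\|^2+O(\|r\|^3).
\]
Since $\xi$ is dominant, this is positive near $P$ if $r\neq0$. If $r=0$, then $\mu_\kq=0$, and $v^{\mu_\kt-\eta}=x^P$ by \eqref{eq mu eta}. So the linear path from $(v^{\mu_\kt-\eta},\mu_\kq)$ to $(x^P,Jr)$ does not change the support of \eqref{eq a eta}. At a tangent vector $(u_H+z^P,x',r')$, with $z,x'\in\ka$ and $r'\in\kr$, the resulting symbol is
\[
\Bigl(c(u_H)\odot c\bigl(x'+i(z-x)\bigr)\odot c(r',Jr)\Bigr)\otimes1_{\ext\kq_\sigma}.
\]

We make three more deformations with constant support. First, the symbol is invertible unless $r=0$, and at such points vectors orthogonal to $T$-orbits have $z=0$. So we may scale $z$ to zero. Second, we rotate $x'-ix=-i(x+ix')$ to $x+ix'$. Third, we deform the map $(r,r')\mapsto(r',Jr)$ to $(r,r')\mapsto(r-Jr',r+Jr')$ through equivariant real-linear isomorphisms. This can be done because both maps are given by elements of the connected group $\GL(2,\C)$, with $i$ acting as $J$.

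The map $r+ir'\mapsto(r-Jr',r+Jr')$ is an isomorphism $\kr_\C\cong\overline\kr\oplus\kr$ of complex representations. So we have arrived at the product of $c(u_H)\otimes1_{\ext\kq_\sigma}$ and the Bott symbol of $\ka\oplus\kr$. By Theorem \ref{thm Atiyah}(b),
\[
q_\eta(P)=\sum_{k\geq0}(-1)^k\ind_T\bigl(c(u_H)\otimes1_{\ext^k\kq_\sigma}\bigr)^T.
\]
The element $\rho_\sigma\in\kt_Y$ acts trivially on $P$ and on $\cS_P$. It acts invertibly on $\ext^k\kq_\sigma$ for $k>0$, because $(\rho_\sigma,\alpha)>0$ for all $\alpha\in R^+_\xi$. By Theorem \ref{thm Atiyah}(d), only the term with $k=0$ remains, and that term is \eqref{eq Q P}.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

By Proposition \ref{prop B}, the set $B(\lambda)$ is the disjoint union of the pieces $C_Y$. Here $\sigma$ runs over the faces in $\cF(M)$ with $\lambda-\rho_\sigma\in\sigma$, and $Y$ over the components of $Y(\lambda-\rho_\sigma)$ that meet $\mu^{-1}(\lambda-\rho_\sigma)$. So Theorem \ref{thm constant}, Proposition \ref{prop local} and Definition \ref{def reduced} give
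\[
m_\lambda=q_\lambda(B(\lambda))=\sum_\sigma\sum_Yq_\lambda(C_Y)=\sum_\sigma\QS(M_{\lambda-\rho_\sigma}).
\]
This proves Theorem \ref{thm main}, and with it Theorem \ref{thm intro}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ati74} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AS68} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators I, \emph{Ann. of Math.} 87 (1968), 484--530.

\bibitem{Bot65} R. Bott, The index theorem for homogeneous differential operators, in \emph{Differential and combinatorial topology}, Princeton Univ. Press, 1965, 167--186.

\bibitem{Bra02} M. Braverman, Index theorem for equivariant Dirac operators on noncompact manifolds, \emph{$K$-Theory} 27 (2002), 61--101.

\bibitem{CKT00} A. Cannas da Silva, Y. Karshon and S. Tolman, Quantization of presymplectic manifolds and circle actions, \emph{Trans. Amer. Math. Soc.} 352 (2000), 525--552.

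\bibitem{GS82} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} 67 (1982), 515--538.

\bibitem{HS17} P. Hochs and Y. Song, Equivariant indices of $\Spinc$-Dirac operators for proper moment maps, \emph{Duke Math. J.} 166 (2017), 1125--1178; arXiv:1503.00801.

\bibitem{HSV17} P. Hochs and Y. Song, On the Vergne conjecture, \emph{Arch. Math.} 108 (2017), 99--112; arXiv:1509.02425.

\bibitem{Kir84} F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem{LS20} Y. Loizides and Y. Song, Norm-square localization and the quantization of Hamiltonian loop group spaces, \emph{J. Funct. Anal.} 278 (2020); arXiv:1810.02347.

\bibitem{MZ14} X. Ma and W. Zhang, Geometric quantization for proper moment maps: the Vergne conjecture, \emph{Acta Math.} 212 (2014), 11--57.

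\bibitem{Mei98} E. Meinrenken, Symplectic surgery and the $\Spinc$-Dirac operator, \emph{Adv. Math.} 134 (1998), 240--277.

\bibitem{MS99} E. Meinrenken and R. Sjamaar, Singular reduction and quantization, \emph{Topology} 38 (1999), 699--762.

\bibitem{Par01} P.-\'E. Paradan, Localization of the Riemann--Roch character, \emph{J. Funct. Anal.} 187 (2001), 442--509; arXiv:math/9911024.

\bibitem{Par11} P.-\'E. Paradan, Formal geometric quantization II, \emph{Pacific J. Math.} 253 (2011), 169--211.

\bibitem{Par12} P.-\'E. Paradan, On the structure of $K_G(T_GM)$, arXiv:1209.3852.

\bibitem{Par17} P.-\'E. Paradan, Formal geometric quantization III: functoriality in the spin$^c$ setting, arXiv:1704.06034.

\bibitem{PV17} P.-\'E. Paradan and M. Vergne, Equivariant Dirac operators and differentiable geometric invariant theory, \emph{Acta Math.} 218 (2017), 137--199; arXiv:1411.7772.

\bibitem{PV18} P.-\'E. Paradan and M. Vergne, Admissible coadjoint orbits for compact Lie groups, \emph{Transform. Groups} 23 (2018), 875--892; arXiv:1512.02367.

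\bibitem{PV19} P.-\'E. Paradan and M. Vergne, Witten non abelian localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem, \emph{Mem. Amer. Math. Soc.} 261 (2019); arXiv:1504.07502.

\bibitem{SV17} A. Szenes and M. Vergne, $[Q,R]=0$ and Kostant partition functions, \emph{Enseign. Math.} 63 (2017), 471--516; arXiv:1006.4149.

\bibitem{TZ98} Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg, \emph{Invent. Math.} 132 (1998), 229--259.

\bibitem{Ver07} M. Vergne, Applications of equivariant cohomology, in \emph{International Congress of Mathematicians (Madrid, 2006)}, Vol. I, Eur. Math. Soc., 2007, 635--664.

\end{thebibliography}

\end{document}
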